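# The naming game on lattices of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the biased naming game, a word $A$ known at first to one individual competes with an established word $B$, and $\phi$ is the ratio of their fitnesses. In a well-mixed population the critical ratio for invasion is 3. Lanchier conjectured that on $\mathbb Z^d$ it is 1, but for $d\ge2$ invasion was known only for large $\phi$. We prove that the critical ratio is at least 1 in every dimension and at most 1.01 in all sufficiently high dimensions. In particular, it does not approach the mean-field value as the degree grows. In high dimensions and for $\phi>1.01$, every initial configuration leads to consensus. For the variant in which only the hearer updates, the critical ratio converges to 1. The proof compares the game with a noisy cellular automaton on a root lattice, in which a droplet grows by nucleation on faces of every dimension.

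## 1. Introduction

The naming game goes back to Steels [16] as a model of how a population agrees on a name for an object. Its behavior on lattices was explored numerically by Baronchelli et al. [2]. Rigorous results are few. Foxall [8] studied the neutral game with many words on the complete graph, and Lanchier [13] introduced the biased game with two words that we consider here.

Individuals occupy the vertices of a connected graph $(V,E)$ of bounded degree. Each has type $A$, $B$ or $AB$ according to the words she knows, and these types have fitness $\phi$, $1$ and $(\phi+1)/2$. Each edge hosts a conversation at rate one. The speaker is chosen in proportion to fitness, and a bilingual speaker chooses her word in the same way. If the hearer knows that word, both individuals discard any other word. Otherwise the hearer learns it. Word $A$ is therefore spoken with probability

$$\pi_\phi(A,AB)=\frac{3\phi}{3\phi+1},\qquad \pi_\phi(A,B)=\pi_\phi(AB,AB)=\frac{\phi}{\phi+1},\qquad \pi_\phi(AB,B)=\frac{\phi}{\phi+3},$$

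with $\pi_\phi(A,A)=1$ and $\pi_\phi(B,B)=0$.

Let $\eta_t$ be the configuration at time $t$. We say that $A$ *takes over* if $\eta_t(y)\to A$ for every $y$. Let $P_x$ be the law of the game started with type $AB$ at $x$ and type $B$ elsewhere, and put

$$p_A=\inf_x P_x(A\text{ takes over}),\qquad \phi_c(d)=\inf\{\phi: p_A>0\text{ on }\mathbb Z^d\}.$$

**Mean-field model.** It is shown in [13] that, in the mean-field equations, consensus on $B$ is locally stable for $\phi<3$ and is invaded for $\phi>3$. The same threshold holds on large complete graphs. A large degree might thus be expected to push $\phi_c(d)$ toward 3.

**Spatial stochastic model.** For lattices, [13] proves that $\phi_c(1)\le(23+\sqrt{6097})/96\approx1.053$ and that $\phi_c(d)<\infty$. It notes that a weaker form of survival holds for $\phi>3$, and conjectures that $\phi_c(d)=1$ for all $d$. We know of no later progress on this conjecture. Our first result gives one of the two inequalities.

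**Theorem 1.** *If $\phi\le1$, then $\sum_xP_x(A\text{ takes over})\le1$ on every graph. In particular, $\phi_c(d)\ge1$ for all $d$.*

The proof writes the neutral game in terms of majority votes. Voting representations of bistable systems have been used before, for instance in [7]. Our main result gives the other inequality to within one percent in high dimensions.

**Theorem 2.** *There is $d_0$ such that $p_A>0$ on $\mathbb Z^d$ for all $d\ge d_0$ and all $\phi>1.01$. Hence*

$$1\le\phi_c(d)\le1.01\qquad\text{for all }d\ge d_0.$$

Thus the bistability of the mean-field model for $1.01<\phi<3$ is absent on the lattice, however large the degree. In fact the long-term behavior is determined from every initial state.

**Theorem 3.** *Let $d\ge d_0$ and $\phi>1.01$. From any initial configuration, almost surely word $A$ either disappears in finite time or takes over. It takes over almost surely if infinitely many individuals know it initially. Every invariant measure is a mixture of the two consensus states.*

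We do not prove the conjecture itself, and we do not compute $d_0$. The remaining one percent comes from a single step, in which a two-component mean-field equation is bounded by a scalar one. This step loses nothing in the *hearer-only* game [1], which has the same rules except that the speaker never changes type.

**Theorem 4.** *In the hearer-only game, $\phi_c(d)\ge1$ for all $d$, and $\phi_c(d)\to1$ as $d\to\infty$.*

For bistable systems with fast stirring or long range, invasion is classically deduced from the positive speed of a deterministic front [6, 14]. That route is closed here. The mean-field equation stays discrete in space as $d\to\infty$, and fronts of discrete bistable equations can be pinned [12]. See [18] for this effect in a related model on high-dimensional lattices. A pinned face advances only through rare fluctuations, and it must withstand far more frequent adverse ones while it waits.

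We therefore use only a stationary mean-field droplet, obtained by minimizing an energy in the manner of [3]. The key observation is that a translate of this droplet is rebuilt by its translates along the simple roots of any base of the root system of type $C_d$. This gives a cellular automaton that corrects errors as Toom's does [17]. We control it with the method of sparse errors [9, 5]. Growth then follows by induction on the dimension of the faces, as in bootstrap percolation [15], with a polytope adapted to the update rule, as in [4].

## 2. Preliminary results

This section constructs the process and describes the evolution of one site. We write $-1,0,1$ for $B,AB,A$. When $A$ is spoken on an edge, its two states are changed by the map $\theta^+$ given by

$$(-1,0)\mapsto(0,0),\qquad(-1,1)\mapsto(0,1),\qquad(0,0)\mapsto(1,1),\qquad(0,1)\mapsto(1,1),$$

which commutes with exchanging the two sites and fixes $\pm(1,1)$. When $B$ is spoken, they are changed by $\theta^-(\xi)=-\theta^+(-\xi)$. Both maps are increasing and $\theta^-\le\mathrm{id}\le\theta^+$. Also, $\pi_\phi$ increases with the pair of states and with $\phi$.

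Following Harris [10], attach to each edge independent Poisson processes of *up marks* and *down marks*, with independent uniform labels $u\in(0,1)$. An up mark applies $\theta^+$ if $u<\pi_\phi$, and a down mark applies $\theta^-$ if $u>\pi_\phi$. Each mark acts by an increasing map that increases with $\phi$. So the game is monotone in $\phi$ and, as in [13, Lemma 5], in its initial configuration.

On $\mathbb Z^d$ we change time so that both kinds of marks have rate $1/2d$. Put $\phi_0=1.01$ and fix $\phi>\phi_0$. There is $\delta>0$ with $\pi_\phi\ge\pi_{\phi_0}+\delta$ on all pairs other than $\pm(1,1)$. The game therefore dominates the process $\sigma_t$ that has parameter $\phi_0$ and an independent family of *spare marks*, of rate $\delta/2d$ per edge, each applying $\theta^+$. Sections 4–8 concern $\sigma_t$. The lower bounds imposed on $d$ will not depend on $\delta$.

A *chain* is a self-avoiding path whose successive edges carry down marks at increasing times. Only chains can spread word $B$. In a time interval of length $t$, a chain with $k$ edges starts at a given site with probability at most $t^k/k!$, and likewise for chains that end there.

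We use the supremum norm and write $\Gamma(z,r)$ for the ball of radius $r$ about $z$. Let $Jf(x)=\frac1{2d}\sum_{y\sim x}f(y)$. For a law $\nu$ on $\{-1,0,1\}$, let $m(\nu)$ be its mean and $\nu[a]=\nu\{i\ge a\}$ for $a\in\{0,1\}$. We write $\nu\succeq\nu'$ if $\nu[a]\ge\nu'[a]$ for both values of $a$.

The *field* $W_t(x)$ is the empirical law of the states of the neighbors of $x$. Apart from spare marks, a site with field $\nu$ jumps at the $\nu$-averages of the following rates, taken at $\phi=\phi_0$.

| jump | neighbor $-1$ | neighbor $0$ | neighbor $1$ |
|---|---|---|---|
| $-1\to0$ | $0$ | $\phi/(\phi+3)$ | $\phi/(\phi+1)$ |
| $0\to1$ | $0$ | $\phi/(\phi+1)$ | $3\phi/(3\phi+1)$ |
| $1\to0$ | $1/(\phi+1)$ | $1/(3\phi+1)$ | $0$ |
| $0\to-1$ | $3/(\phi+3)$ | $1/(\phi+1)$ | $0$ |

Let $Q(\nu)$ be the generator of this birth and death chain and $G(\nu)$ its stationary law.

**Lemma 5.** *Let $f:\{-1,0,1\}\to[0,1]$ be increasing. Then $|Q(\nu)f|\le1$, and $Q(\nu)f\ge Q(\nu')f$ when $\nu\succeq\nu'$. The function $e^{tQ(\nu)}f$ is increasing and converges to $G(\nu)f$ as $t\to\infty$, uniformly in $\nu$ and $f$.*

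*Proof.* The first two claims can be read from the table, and birth and death chains preserve increasing functions. For each $\nu$, some state can be reached from all the others. The Dobrushin coefficient of $e^{Q(\nu)}$ is thus less than one, uniformly in $\nu$ by compactness. ∎

## 3. The naming game on general graphs

Here we prove Theorem 1. By monotonicity we may take $\phi=1$.

Give each individual two tokens with values $\pm1$, whose average is her state. In a conversation, the speaker is chosen uniformly and shows a uniformly chosen token $w$. Let $w'$ be her other token, let $h_1,h_2$ be the tokens of the hearer, and put $g=\mathrm{maj}(w,h_1,h_2)$. The hearer's tokens become $(w,g)$, and $w'$ becomes $\mathrm{maj}(w,w',g)$. If the hearer knows $w$, then $g=w$ and all four tokens become $w$. Otherwise the hearer becomes bilingual and the speaker is unchanged. So this is the neutral game.

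Each update is increasing and odd in the tokens. Hence two copies driven by the same choices, and started with disjoint sets of positive tokens, keep these sets disjoint. Run all the laws $P_x$ together. A given token at $y$ is positive at time $t$ in at most one copy, so

$$\sum_xP_x(\eta_t(y)=A)\le1.$$

Fatou's lemma gives the first claim of Theorem 1. On an infinite graph it follows that $p_A=0$.

## 4. The mean-field equation on the lattice

The aim of this section is a stationary droplet for the equation $U=G(JU)$. The following scalar bound is the only step that uses the value 1.01.

**Lemma 6.** *There are a continuous map $\widetilde G$ from laws to laws and an increasing homeomorphism $\gamma$ of $[-1,1]$ with these properties.*

*(a) $G(\nu)\succeq\widetilde G(\nu)$ and $\widetilde G(\nu)\{0\}\le1/4$ for all $\nu$.*

*(b) $m(\widetilde G(\nu))\ge\gamma(m(\nu))$ whenever $\nu\{0\}\le1/4$.*

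*(c) $\gamma(w)-w$ has one zero in $(-1,1)$, where it passes from negative to positive, and $\int_{-1}^1\gamma>0$.*

*Proof.* Put $w=m(\nu)$ and $q=\nu\{0\}$. For $\phi=1$, the stationary law $G_1(\nu)$ gives the states $-1,0,1$ weights proportional to

$$(3+q-3w)(1-w),\qquad2(1-w^2),\qquad(3+q+3w)(1+w).$$

Its mean and its mass at zero are

$$m_q(w)=\frac{(6+q)w}{4+q+2w^2}\qquad\text{and}\qquad\frac{1-w^2}{4+q+2w^2}.$$

Both decrease in absolute value as $q$ increases. So the variance of $G_1(\nu)$ is at least its value at $q=0$, namely

$$v(w)=\frac{3(1-w^2)(2-w^2)}{2(2+w^2)^2}.$$

Passing from $\phi=1$ to $\phi=1.01$ multiplies the ratios of the stationary masses of $1$ to $0$, and of $0$ to $-1$, by at least

$$\frac{2\phi(\phi+1)}{3\phi+1}\qquad\text{and}\qquad\frac{\phi(\phi+3)}{2(\phi+1)}.$$

Both factors exceed $e^h:=1.0074$. Let $\widetilde G(\nu)$ be $G_1(\nu)$ reweighted by $e^{hi}$ at state $i$. Then $G(\nu)\succeq\widetilde G(\nu)$. The product of the two outer weights is at least $9/4$ times the square of the middle one, and reweighting preserves this. The outer weights thus sum to at least three times the middle one, which proves (a).

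Under reweighting by $e^{ui}$, the derivative of the mean in $u$ is the variance, which is at least $e^{-2u}v(w)$. Hence

$$m(\widetilde G(\nu))\ge m_q(w)+\tfrac12(1-e^{-2h})v(w)\ge m_q(w)+0.0073\,v(w).$$

So (b) holds with

$$\gamma(w)=0.0073\,v(w)+\begin{cases}m_0(w),&w\le0,\\ m_{1/4}(w),&w\ge0.\end{cases}$$

We have $\gamma(\pm1)=\pm1$, and $\gamma$ is strictly increasing because $m_q'\ge1/3$ and $|v'|\le4$. On $[0,1)$ we have $\gamma(w)>w$. On $[-1,0]$,

$$\gamma(w)-w=\frac{1-w^2}{2+w^2}\Big(w+0.01095\,\frac{2-w^2}{2+w^2}\Big),$$

and the last factor is strictly increasing. Finally,

$$\int_{-1}^1\gamma=0.0073\Big(6-6\sqrt2\arctan\frac1{\sqrt2}\Big)-\Big(\frac32\log\frac32-\frac{25}{16}\log\frac{25}{17}\Big)>0.0073\times0.777-0.00561>0.\quad∎$$

For $\kappa>0$, define the lowered law $\nu^\kappa$ by $\nu^\kappa[a]=(\nu[a]-\kappa)^+$. Then $m(\nu^\kappa)\ge m(\nu)-2\kappa$ and $\nu^\kappa\{0\}\le\nu\{0\}$.

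**Lemma 7.** *There is $\kappa\in(0,1/80]$ such that, for all large $d$, there are laws $U(y)$, $y\in\mathbb Z^d$, with the following properties, where $\mu(y)=(JU(y))^\kappa$.*

*(a) $U(y)$ is the point mass at $-1$ for $\|y\|>d$.*

*(b) $G(\mu(y))\succeq U(y)$ for all $y$.*

*(c) There are two sites of opposite parity in $\Gamma(0,d)$, each having at most $d/40$ neighbors $y$ with $\mu(y)[1]<39/40$.*

*Proof.* Let $F(s)=\int_{-1}^s(\gamma^{-1}(u)-u)\,du$. By Lemma 6(c), $F$ increases and then decreases, and $F(1)=-\int\gamma<0$. So $F$ attains its minimum only at 1. Among functions $s:\mathbb Z^d\to[-1,1]$ equal to $-1$ outside $\Gamma(0,d)$, choose a minimizer of

$$\sum_x\big(F(s_x)+2\kappa(1+s_x)\big)+\frac1{4d}\sum_{\{x,y\}\in E}(s_x-s_y)^2.$$

Where $s_x>-1$, the derivative in $s_x$ is nonpositive, that is,

$$\gamma^{-1}(s_x)\le Js(x)-2\kappa.\tag{1}$$

Comparison with $s\equiv1$ on the box shows that the average of $F(s_x)-F(1)$ over the box is at most $4\kappa+1/d$. The average of $1-s$ is therefore as small as we wish for $\kappa$ small and $d$ large. So is that of $J^2(1-s)$, which exceeds it by $O(1/d)$ at most. We can thus find sites of both parities in the box at which $J^2(1-s)\le1/6400$. Each has at most $d/40$ neighbors at which $J(1-s)>1/80$.

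Now let $U(y)$ have mean $s_y$ and mass $q_y\in[0,\min(1/4,1-|s_y|)]$ at zero. By Lemma 6(a) and Brouwer's theorem, the $q_y$ can be chosen so that

$$q_y=\min\big(\widetilde G(\mu(y))\{0\},\,1-|s_y|\big)\qquad\text{for all }y.$$

By (1) and Lemma 6(b), $\widetilde G(\mu(y))$ has mean at least $s_y$. If its mass at zero equals $q_y$, it dominates $U(y)$. Otherwise its mass at zero exceeds $1-|s_y|$, which forces $s_y<0$. Then $U(y)$ has masses $|s_y|$, $1-|s_y|$, $0$ at the states $-1,0,1$, while $\widetilde G(\mu(y))$ has mass at most $|s_y|$ at $-1$. Domination holds again, and (b) follows. Finally, $U(y)[1]\ge s_y$ gives (c). ∎

## 5. Block construction

We now compare $\sigma_t$ with a cellular automaton whose states record which translates of $U$ are present.

Let $\Phi$ be the set of differences of two distinct vectors among $\pm e_1,\dots,\pm e_d$. This is the root system of type $C_d$. It generates the lattice $\Lambda$ of even sites, which we call *centers*. Each of its $2^dd!$ bases $\Delta$ is the set of differences

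$$\alpha_j=v_{j+1}-v_j,\qquad1\le j<2d,$$

for an enumeration $v_1,\dots,v_{2d}$ of the unit vectors with $v_{2d+1-j}=-v_j$. We set $\alpha_{2d}=\alpha_1$.

Choose $\tau\ge1$ so that the error in the convergence of Lemma 5 is at most $\kappa/10$ at time $\tau$, and put

$$\epsilon=\kappa/(10\tau),\qquad T=d^2,\qquad R=d^3,\qquad r_0=d^4,\qquad\mu_z(y)=\mu(y-z).$$

*Step $n$* is the time interval $[(n-1)T,nT]$. We use the following terms.

- A site $y$ is *poor* for the center $z$ at time $t$ if $W_t(y)\succeq\mu_z(y)$ fails. Only sites of $\Gamma(z,d+1)$ can be poor.
- The center $z$ is *fine* at time $t$ if no site has more than $\epsilon d$ neighbors that are poor for $z$.
- The center $z$ is *good* at step $n$ if it is fine throughout $[nT-\tau,nT]$, and *bad* otherwise.

Points $(z,n)$ of space-time also carry the supremum norm.

**Lemma 8.** *There is $c>0$ such that, for all large $d$, there is a random set $\mathcal E\subset\Lambda\times\{2,3,\dots\}$ of "errors" with the following properties. The event $(z,n)\in\mathcal E$ is determined by the process and its marks during steps $n-1$ and $n$.*

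*(a) Suppose $(z,n)\notin\mathcal E$. If $z$ is good at step $n-1$, then it is fine throughout step $n$. If for some base $\Delta$ all the centers $z-\alpha$, $\alpha\in\Delta$, are good at step $n-1$, then $z$ is good at step $n$.*

*(b) If $n\ge2$ and some site of $\Gamma(z,1)$ is not of type $A$ at time $nT$, then some center in $\Gamma(z,2R)$ is bad at step $n-1$ or has an error at step $n$.*

*(c) If a chain in step $n\ge2$ has one end in $\Gamma(z,1)$ and the other outside $\Gamma(z,R)$, then $(z,n)\in\mathcal E$.*

*(d) For any initial configuration, and conditionally on the spare marks, $k$ given points at mutual distances greater than $r_0$ are all errors with probability at most $e^{-ckd^2}$.*

*Proof.* Condition on the spare marks. Call a nonnegative supermartingale of finite variation *local* to $(z,n)$ if it starts at a value at most one and can jump upward only at up or down marks touching $\Gamma(z,R+1)$ during steps $n-1$ and $n$. We also require that it does not jump at any other up or down mark.

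We will define three kinds of errors at $(z,n)$. Each will force one of $e^{O(d\log d)}$ local supermartingales to reach $e^{c_0d^2}$, where $c_0>0$ is independent of $d$. This implies (d). Indeed, supermartingales local to distant points have no common jumps other than downward ones. After each is stopped on reaching $e^{c_0d^2}$, their product is a supermartingale, and a union bound applies.

*First kind: a failed test.* A *test* at a site $x$ is a family of laws $\nu_{y,y'}$ indexed by $y\sim x$ and $y'\sim y$. Put $\bar\nu_y=\frac1{2d}\sum_{y'}G(\nu_{y,y'})$. Say that $y$ is *supported* at time $s$ if $W_s(y')\succeq\nu_{y,y'}$ for all but at most $\epsilon d$ of its neighbors. Say that $y$ *fails* at time $t$ if it is supported throughout $[t-\tau,t)$ and

$$W_t(y)[a]<\bar\nu_y[a]-\kappa/2\qquad\text{for some }a=a_y\in\{0,1\}.$$

The test fails if, at some time $t$ in step $n$, more than $\epsilon d$ neighbors of $x$ fail.

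Fix a set $N$ of $\lfloor\epsilon d\rfloor+1$ neighbors of $x$, the values $a_y$, and a time $t_0$ in a grid of mesh $\kappa/10$. For $s\in[t_0-\tau,t_0]$ put

$$X_s=\frac1{2d}\sum_{y\in N}\ \sum_{y'\sim y,\ y'\ne x}\big(e^{(t_0-s)Q(\nu_{y,y'})}\mathbf 1_{\ge a_y}\big)(\sigma_s(y')).$$

Let $M_s$ be $X_s-X_{t_0-\tau}$ minus the integral of the drift of $X$ due to time and to the up and down marks. Suppose all of $N$ fails at a time $t\in(t_0-\kappa/10,t_0]$. Lemma 5 gives

$$X_{t_0-\tau}\ge\sum_{y\in N}\Big(\bar\nu_y[a_y]-\frac\kappa{10}-\frac1{2d}\Big),\qquad X_t\le\sum_{y\in N}\Big(W_t(y)[a_y]+\frac\kappa{10}\Big),$$

and shows that the drift is at least $-\epsilon|N|$ up to time $t$. Therefore $M_t\le-\kappa|N|/10$.

The sites $y'$ in the sum are pairwise nonadjacent, and each is adjacent to at most two neighbors of $x$. So the jumps of $X$ at up and down marks have size at most $1/d$ and total rate at most $8d^2$. Spare marks only increase $X$. For $0<\zeta\le1$, it follows that

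$$\exp\big(-\zeta dM_s-8\zeta^2d^2(s-t_0+\tau)\big)$$

is a supermartingale. At time $t$ its logarithm is at least $(\zeta\kappa\epsilon/10-8\zeta^2\tau)d^2$, which is of order $d^2$ for a small fixed $\zeta$. There are $e^{O(d)}$ choices of $N$, $(a_y)$ and $t_0$.

We declare an error if one of the following $e^{O(d\log d)}$ tests fails. Here $x$ ranges over $\Gamma(z,d+4)$ and the enumeration $(v_j)$ is arbitrary.

1. $\nu_{y,y'}=\mu_{z'}(y')$, for a fixed $z'\in\{z\}\cup(z-\Phi)$.
2. $\nu_{x+v_j,y'}=\mu_{z-\alpha_j}(y')$.
3. $\nu_{y,y+v_j}=\mu_{z-\alpha_j}(y+v_j)$.

Suppose none fails, and let $z'\in\{z\}\cup(z-\Phi)$ be good at step $n-1$. In test 1, Lemma 7(b) gives $\bar\nu_y\succeq JU(y-z')$. If $z'$ first ceased to be fine at a time $t$ in step $n$, every site poor for $z'$ would fail at time $t$, and one of these tests would fail. So $z'$ stays fine throughout step $n$.

Now let all the $z-\alpha_j$ be good at step $n-1$. They stay fine, so the same reasoning applies to test 2. Throughout step $n$, each $x\in\Gamma(z,d+4)$ has at most $\epsilon d$ indices $j$ for which $x+v_j$ is poor for $z-\alpha_j$. This says that the sites of $\Gamma(z,d+4)$ are supported in test 3. In that test, since $v_j+\alpha_j=v_{j+1}$,

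$$\bar\nu_y[a]\ \ge\ \frac1{2d}\sum_{j<2d}U(y+v_{j+1}-z)[a]\ \ge\ JU(y-z)[a]-\frac1{2d}.$$

From time $(n-1)T+\tau$ on, every site poor for $z$ therefore fails in test 3. So $z$ is fine from that time to the end of the step. This proves (a).

*Second kind: survival of $B$.* Let $b(y)$ be the number of neighbors of $y$ not of type $A$, and call $y$ *heavy* if $b(y)>d/20$. We declare an error if a site of $\Gamma(z,1)$ is not of type $A$ at time $nT$, although throughout step $n$ no site of $\Gamma(z,R)$ has more than $d/20$ heavy neighbors. By Lemma 7(c), the latter condition holds if all centers in $\Gamma(z,R+d)$ stay fine. So (b) follows from (a).

Put $g(y)=e^{-\|y-z\|/10}$, let $\omega(1)=0$, $\omega(0)=1$, $\omega(-1)=3$, and define

$$Y_t=\sum_{y\in\Gamma(z,R)}g(y)\,\omega(\sigma_t(y)).$$

By the table in Section 2, the contribution of an edge $\{y,y'\}$ to $2d$ times the drift of $Y$ is at most

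$$-\tfrac15g(y)\ \text{ if only }y'\text{ is of type }A,\qquad\tfrac32\big(g(y)+g(y')\big)\ \text{ if neither is.}\tag{2}$$

Terms at the boundary of the box contribute at most $e^{-d^3/20}$ in all, and we omit them in the next computation. Let $\Sigma$ be the sum of $g$ over the sites not of type $A$. Treating heavy and other sites separately, we have

$$\sum_{y\text{ not of type }A}g(y)b(y)\le\frac d{20}(1+e^{1/10})\Sigma\le0.11\,d\,\Sigma$$

as long as the condition on heavy neighbors holds. By (2), the drift is then at most $\frac12(-0.4+1.7\times0.11)\Sigma\le-Y/30$.

Measure time from the start of step $n$ and stop when the condition first fails. Spare marks decrease $Y$, so

$$e^{t/30}Y_t+30e^{-d^3/20}(e^{T/30}-e^{t/30})$$

is a supermartingale. It starts below $e^{O(d\log d)}$, and on an error it ends above $e^{T/30-1}$. It remains to divide by the first of these bounds.

*Third kind: a long chain.* We declare an error on the event in (c). This event depends only on the down marks touching $\Gamma(z,R)$ in step $n$, and its probability is at most $2\cdot3^dT^R/R!\le e^{-d^3}$. Its conditional probability given the past, divided by its probability, is the required local martingale. ∎

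## 6. Clusters of defects

This section shows that the damage done by errors stays local. For each base $\Delta$, put $D^\Delta_1=\varnothing$ and

$$D^\Delta_n=\{z:(z,n)\in\mathcal E\}\cup\{z\in D^\Delta_{n-1}:z-\alpha\in D^\Delta_{n-1}\text{ for some }\alpha\in\Delta\}.\tag{3}$$

A point $(z,n)$ is a *defect* if $z\in D_n^\Delta$ for some $\Delta$. A *path* is a sequence of points of space-time with consecutive distances at most $r_0$. A function of $m$ is *negligible* if it is $o(m^{-k})$ for every $k$.

**Lemma 9.** *Let $d$ be large. The following bounds hold conditionally on the spare marks, uniformly in the initial configuration and in the point $p$. The probability that $p$ is a defect is at most $1/10$. The probability that a path of defects of diameter at least $m$ starts within distance $r_0$ of $p$ is negligible in $m$.*

*Proof.* Put $r_{k+1}=2^kd^4r_k$ and $w_k=d^3r_k$. Let $\mathcal E^0=\mathcal E$ and

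$$\mathcal E^{k+1}=\{p\in\mathcal E^k:\ r_k<\|p-q\|\le r_{k+1}/10\text{ for some }q\in\mathcal E^k\}.$$

By induction, $p\in\mathcal E^k$ forces $2^k$ errors within distance $r_k/5$ of $p$, at mutual distances greater than $r_0$. The number $n_k$ of possible witness sets satisfies $n_{k+1}\le r_{k+1}^{d+1}n_k^2$, so $\log n_k=2^kO(d\log d)$. Lemma 8(d) then gives, for large $d$ and all $k$,

$$P(\mathcal E^k\text{ has a point within distance }3r_{k+1}\text{ of }p)\le\exp(-2^{k+2}).\tag{4}$$

So almost surely every error belongs to some $\mathcal E^k\setminus\mathcal E^{k+1}$. We call $k$ its *level*, and the ball of radius $w_k$ about it its *zone*. Two errors of level $k$ are either within distance $r_k$ or more than $r_{k+1}/10$ apart.

We show that every defect lies in a zone. Fix $\Delta$, and let $D^k$ be the space-time set given by (3) when only errors of level less than $k$ are kept. Let $\rho$ be the linear form equal to 1 on $\Delta$. Since $\rho(v_j)=j-d-1/2$, we have $|\rho(z)|\le d^2\|z\|$. We repeatedly use the following consequence of (3).

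$(*)$ If two sets $H$ and $D$ obey (3) with the same errors at $(z,n)\in H\setminus D$, then $H\setminus D$ contains $(z,n-1)$ or some $(z-\alpha,n-1)$ with $\alpha\in\Delta$.

The *cone* of $(z,n)$ down to step $s$ is the set of $(y,n')$ with $s\le n'\le n$ and $\|y-z\|\le2(n-n')$. We prove the next statement by induction, with constants $\delta_k\le1/4$ and $c_k\le r_k$.

$(\mathrm H_k)$ Let $(z,n)\in H\setminus D^k$. Suppose that in its cone, at steps after $s$, the set $H$ obeys (3) with the errors of level less than $k$. Then $H\setminus D^k$ has points $(z',s)$ and $(z'',s)$ in the cone such that

$$\rho(z')\ge\rho(z)-\delta_k(n-s)-c_k,\qquad\rho(z'')\le\rho(z)-(1-\delta_k)(n-s)+c_k.$$

For $k=0$ there are no errors and $D^0$ is empty. So (3) gives $(\mathrm H_0)$ with $\delta_0=c_0=0$.

*$(\mathrm H_k)$ implies that $D^{k+1}\setminus D^k$ lies in the zones of level $k$.* Otherwise take an earliest point $(z,n)$ of this difference outside these zones. Follow $(*)$ backward until it reaches an error $p=(z_p,n_p)$ of level $k$. All the earlier points on the way lie in zones of level $k$. By the separation of such errors, $(z,n)$ is within distance $2w_k$ of $p$.

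For the same reason, each earlier point of the difference within distance $r_{k+1}/20$ of $p$ descends from an error within distance $r_k$ of $p$. At step $s=n_p+r_k$, such points lie within distance $5r_k$ of $z_p$. If $n>s$, the cone of $(z,n)$ contains no error of level $k$ after step $s$, and $(\mathrm H_k)$ applied to $D^{k+1}$ gives

$$\tfrac12(n-s)-2c_k\le\rho(z')-\rho(z'')\le10d^2r_k.$$

In all cases $n-n_p\le25d^2r_k$. As $\|z-z_p\|\le2(n-n_p)$, the point $(z,n)$ lies in the zone of $p$, a contradiction.

*$(\mathrm H_k)$ implies $(\mathrm H_{k+1})$.* First let $n-s\le u_k:=\lfloor r_{k+1}/100\rfloor$. The zones of level $k$ meeting the cone belong to errors within distance $r_k$ of each other. So $[s,n]$ splits into three intervals, the middle one of length at most $3w_k$, such that the cone meets no zone of level $k$ during an outer interval of positive length.

On the outer intervals $D^{k+1}=D^k$ in the cone, and $(\mathrm H_k)$ applies. On the middle interval use $(*)$, which lowers $\rho$ by 0 or 1 at each step. Both inequalities follow, with slope $\delta_k$ and additive constant $2c_k+3w_k\le c_{k+1}:=4w_k$. Cutting a longer interval into pieces of length $u_k$ gives $(\mathrm H_{k+1})$ with

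$$\delta_{k+1}=\delta_k+c_{k+1}/u_k\le\delta_k+500\cdot2^{-k}/d.$$

The bounds $\delta_k\le1/4$ and $c_k\le r_k$ persist for large $d$.

Whether $z\in D_n^\Delta$ depends on finitely many errors. So every defect lies in a zone, and (4) gives the first claim.

Finally, a path contained in zones of levels less than $k$ has diameter at most $r_k$. This is vacuous for $k=0$. Assume it for $k$, and suppose a path in zones of levels at most $k$ has diameter greater than $r_{k+1}/20$. It has an initial segment with diameter between $r_{k+1}/20$ and $r_{k+1}/19$. That segment meets zones of level $k$ only inside one ball of radius $2w_k$, and its pieces outside the ball have diameter at most $r_k$. Its diameter is thus at most $4w_k+2r_k+2r_0<r_{k+1}/20$, a contradiction.

Now let $r_k<m\le r_{k+1}$. A path of defects as in the lemma meets a zone of some level $j\ge k$ within distance $2r_{k+1}$ of $p$. By (4), this has probability at most $\sum_{j\ge k}\exp(-2^{j+2})$. The sum is negligible in $m$ because $\log r_{k+1}=O(k^2)$ for fixed $d$. ∎

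## 7. Growth of the droplet

In this section we show that a missing face of any dimension is filled with high probability. From now on $d$ is fixed and large, and constants may depend on $d$ and $\delta$. All bounds are uniform in the initial configuration.

Let $C_\Delta$ be the set of finite sums of elements of $-\Delta$, including 0. A center is *$\Delta$-held* at step $n$ if it is good at that step or belongs to $D_n^\Delta$. It is *held* if it is $\Delta$-held for some base, that is, if it is good or a defect. A set is held when all its centers are.

**Lemma 10.** *Let $H=(z+C_\Delta)\cap\Gamma(z,2m)$.*

*(a) If $H$ is $\Delta$-held at step $n$, then $z$ is $\Delta$-held at steps $n,\dots,n+m$.*

*(b) If $H$ is held at steps $n-m,\dots,n$, then $z$ is $\Delta$-held at step $n$, unless a path of defects of diameter at least $m$ starts at $(z,n)$.*

*Proof.* By (3) and Lemma 8(a), if $z$ is not $\Delta$-held at some step, then $z$ or some $z-\alpha$, $\alpha\in\Delta$, is not $\Delta$-held at the previous step. Iterating gives a backward path of bad centers that are not $\Delta$-held. In (a) this path cannot exist. In (b) its points are held and bad, so they are defects. ∎

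For $I\subset\Delta$, let $\mathbb RI$ be its linear span. Put $S=C_\Delta\setminus\mathbb RI$, which is the cone with one face removed. We prove the following statement by induction on $k<d$.

$(\mathrm G_k)$ Let $|I|=k$. Conditionally on the spare marks up to step $n$, the probability that $(z+S)\cap\Gamma(z,3m)$ is $\Delta$-held at step $n$ but $z$ is not $\Delta$-held at step $n+m$ is negligible in $m$, uniformly in $\Delta$, $I$, $z$ and $n$.

We use standard facts about root systems [11, §10]. The set $\Phi_I=\Phi\cap\mathbb RI$ is a root system with base $I$. Its bases are the sets $wI$, where $w$ ranges over the group generated by the reflections in $I$. For such $w$, the set $w\Delta$ is a base of $\Phi$, and $w\beta-\beta\in\mathbb RI$ for all $\beta$. Every base of $\Phi$ is a $\mathbb Z$-basis of $\Lambda$, in which the coordinates of each root have a constant sign.

For $I\ne\varnothing$, consider the symmetric polytope

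$$Z=\sum_{\alpha\in\Phi_I}[0,1]\,\alpha.$$

Let $\lambda$ be the sum of the positive roots of $\Phi_I$. It is a sum of $K$ elements of $I$, counted with multiplicity. Maximizing a generic linear form shows that the vertices of $Z$ are the points $w\lambda$, and that the tangent cone at $w\lambda$ is generated by $-wI$.

For integers $\ell\le M$, define the *nucleus* and a box around it by

$$N_\ell=\Lambda\cap(-M\lambda+\ell Z),\qquad\Gamma_\ell=\Gamma(-M\lambda,5K\ell).$$

The nuclei increase with $\ell$ and lie in the face $C_\Delta\cap\mathbb RI$. The last one, $N_M$, has a vertex at 0.

**Lemma 11.** *There is $b\in(0,1)$ such that, for all large $\ell<M$ and all $y\in N_{\ell+1}$, there is $w$ with the following property. With $p_\ell=-M\lambda+\ell w\lambda$ and $C'=C_{w\Delta}$,*

$$(p_\ell+C')\cap\mathbb RI\cap\Gamma(y,b\ell)\subset N_\ell,\qquad\big((p_{\ell+1}+C')\setminus\mathbb RI\big)\cap\Gamma(y,b\ell)\subset S.$$

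*Proof.* Consider the linear forms defining the facets of $Z$, together with the coordinates $f_\beta$ in the basis $\Delta$. Write $(y+M\lambda)/(\ell+1)$ as a convex combination of the vertices of $Z$, and let $w\lambda$ have the largest weight. For each of our finitely many forms, either its maximum over $Z$ is attained at $w\lambda$, or its value at $y$ is below its maximum over $N_{\ell+1}$ by at least a constant times $\ell$.

A facet inequality of the first kind holds on $(p_\ell+C')\cap\mathbb RI$. One of the second kind holds on $\Gamma(y,b\ell)$ if $b$ is small. This gives the first inclusion.

For the second, we need $f_\beta\le0$ for all $\beta\in\Delta$, and we know this on $N_{\ell+1}$. If $f_\beta$ is of the second kind, it is negative on $\Gamma(y,b\ell)$. If it is of the first kind, then $f_\beta(w\alpha)\ge0$ for $\alpha\in I$. The same holds for $\alpha\in\Delta\setminus I$, because $f_\alpha(w\alpha)=1$ makes $w\alpha$ a positive root. So $f_\beta\le f_\beta(p_{\ell+1})\le0$ on $p_{\ell+1}+C'$. ∎

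Put $h_\ell=\lceil\sqrt\ell\,\rceil$. We say that $N_\ell$ is *established* at step $n$ if it is held at steps $n-h_\ell,\dots,n$.

**Lemma 12.** *Let $|I|=k\in\{1,\dots,d\}$ and assume $(\mathrm G_{k-1})$. Let $\ell<M$ and $n'=n+(K+2)h_\ell$. Conditionally on the spare marks up to step $n$, the following holds outside an event of probability negligible in $\ell$, uniformly in $n$ and $M$.*

*If $N_\ell$ is established at step $n$ and $S\cap\Gamma_\ell$ is held at steps $n-h_\ell,\dots,n$, then $N_\ell$ is held at steps $n,\dots,n'$ and $N_{\ell+1}$ is established at step $n'$.*

*Proof.* Write $h=h_\ell$, fix $y\in N_{\ell+1}$, and take $w$ from Lemma 11. Join $p_\ell=q_0$ to $p_{\ell+1}=q_K$ by steps $q_{j+1}-q_j\in wI$, and put

$$H_j=(q_j+C')\cup\big((q_K+C')\setminus\mathbb RI\big).$$

These sets increase and satisfy $H_j+C'\subset H_j$. Moreover, $y\in H_K$ and $N_\ell\subset H_0$. By Lemma 11, $H_0\cap\Gamma(y,b\ell)\subset(S\cap\Gamma_\ell)\cup N_\ell$.

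We claim that, outside an event of negligible probability,

$$H_j\cap\Gamma\big(y,b\ell-(3j+2)h\big)\ \text{ is }w\Delta\text{-held at step }n+jh,\qquad j=0,\dots,K.$$

For $j=0$ this follows from Lemmas 10(b) and 9. In passing from $j$ to $j+1$, Lemma 10(a) handles the points of $H_j$. Let $z\in H_{j+1}\setminus H_j$ and $\alpha=q_{j+1}-q_j$. Then $z\in\mathbb RI$, and

$$(z+C')\setminus\big(z+\mathbb R(wI\setminus\{\alpha\})\big)\subset H_j,$$

because a point of the left side either leaves $\mathbb RI$ or has a smaller $\alpha$-coordinate than $z$. So $(\mathrm G_{k-1})$, for the base $w\Delta$ and with $m=h$, applies to $z$. There are only polynomially many such $z$, which proves the claim.

By Lemma 10(a), $y$ is held at steps $n+Kh,\dots,n'$, and also at steps $n,\dots,n'$ if $y\in N_\ell$. Since $h_{\ell+1}\le2h$, a union bound over $y$ completes the proof. ∎

Choose $\ell_0$ so large that the exceptional probabilities in Lemma 12 sum to at most $1/10$ over $\ell\ge\ell_0$. Define

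$$t_{\ell_0}=1+h_{\ell_0},\qquad t_{\ell+1}=t_\ell+(K+2)h_\ell,$$

so that $t_\ell$ is of order $\ell^{3/2}$. We now use the spare marks to create a nucleus.

**Lemma 13.** *Let $|I|=k\in\{1,\dots,d-1\}$ and assume $(\mathrm G_{k-1})$. There is $p_0>0$ such that, for all $\ell_0\le L\le M$ and $n\ge1$, the following implication holds with probability at least $p_0$. If $S\cap\Gamma_L$ is held at steps $n,\dots,n+t_L$, then $N_L$ is established at step $n+t_L$.*

*Proof.* Let $y_0=-M\lambda-\beta$ for some $\beta\in\Delta\setminus I$, so that $y_0\in S$. Let $\Gamma'$ be the $(d+2)$-neighborhood of $\Gamma_{\ell_0}$. Choose a box $\Gamma''\supset\Gamma'$ so large that a chain in step $n+1$ enters $\Gamma'$ from outside $\Gamma''$ with probability at most $1/10$. Then choose $u\in(0,1)$ so small that a down mark touches $\Gamma''$ during $[nT,nT+u]$ with probability at most $1/10$.

Let $\mathcal N$ be the event that the spare marks in this short interval turn every configuration on $\Gamma''$ containing an $A$ into the all-$A$ configuration. Its probability is positive and does not depend on $n$, $L$ or $M$.

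Condition on the spare marks up to step $n+1$, with $\mathcal N$ occurring. Each of the following four events has probability at most $1/10$:

- $(y_0,n)$ is a defect;
- a chain as above occurs;
- a down mark as above occurs;
- an exceptional event of Lemma 12 occurs for some $\ell\in[\ell_0,L)$, at step $n+t_\ell$.

Suppose none occurs and the hypothesis of the implication holds. Then $y_0$ is good at step $n$, so by Lemma 7(c) there is an $A$ in $\Gamma'$ at time $nT$. Hence $\Gamma'$ is all $A$ throughout $[nT+u,(n+1)T]$, and all centers of $\Gamma_{\ell_0}$ are good at step $n+1$. By Lemma 10(a), $N_{\ell_0}$ is established at step $n+t_{\ell_0}$. Lemma 12 carries this on to $N_L$. We may take $p_0=0.6\,P(\mathcal N)$. ∎

**Lemma 14.** *The statement $(\mathrm G_k)$ holds for $k=0,\dots,d-1$.*

*Proof.* Take $z=0$, and suppose that $S\cap\Gamma(0,3m)$ is $\Delta$-held at step $n$. By Lemma 10(a), $S\cap\Gamma(0,m)$ is $\Delta$-held at steps $n,\dots,n+m$.

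Let $k=0$, and suppose 0 is not $\Delta$-held at step $n+m$. Following the proof of Lemma 10 backward, 0 is not $\Delta$-held at any of these steps. It is thus bad and has no error at any of them. By Lemma 8(a), at each of the steps $n,\dots,n+m-1$ some center $-\alpha$, $\alpha\in\Delta$, is bad and therefore a defect. These defects form a path, and Lemma 9 gives $(\mathrm G_0)$.

Now let $k\ge1$ and assume $(\mathrm G_{k-1})$. Put $L=\lfloor m^{1/20}\rfloor$, and let $M$ be the largest integer with $t_M\le m-2L^3$. Then $M$ is of order $m^{2/3}$, and $\Gamma_M\subset\Gamma(0,m)$ for large $m$.

We make $L$ attempts at nucleation. For $j=1,\dots,L$, regard the process after step $s_j=n+jL^2$ as a new process. Its sets $\widetilde D^{\Delta'}\subset D^{\Delta'}$, one for each base $\Delta'$, obey (3) but are empty at step $s_j+1$. Apply Lemma 13 to this new process, starting at its step $L+1$. The implication is decided by step

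$$n_j=s_j+L+1+t_L<s_{j+1}.$$

By the Markov property, it holds for some $j$ with probability at least $1-(1-p_0)^L$.

By $(*)$, a point of $D^\Delta\setminus\widetilde D^\Delta$ at step $s_j+L+1$ or later starts a path of defects of diameter at least $L$. So, outside an event of negligible probability, the hypothesis of every implication is satisfied. A center held for a new process is also held for the original one. Hence $N_L$ is established at step $n_j$ for some $j$.

Apply Lemma 12 for $L\le\ell<M$, with a union bound over $j$. Outside another event of negligible probability, $N_M$ is established at the step $n^*=n_j+t_M-t_L$, and

$$0\le n+m-n^*=O(m^{1/3}).$$

For some constant $b'>0$, we have $C_\Delta\cap\Gamma(0,2b'M)\subset S\cup N_M$. By Lemmas 10(b) and 9, $C_\Delta\cap\Gamma(0,b'M)$ is $\Delta$-held at step $n^*$, again up to a negligible probability. Since $M$ is much larger than $m^{1/3}$, Lemma 10(a) shows that 0 is $\Delta$-held at step $n+m$. ∎

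## 8. Extinction of word $B$

A region that is held may still contain word $B$. This last section removes it and deduces the theorems.

**Lemma 15.** *If $\sigma_0$ is all $A$ on a sufficiently large box, then $A$ takes over with positive probability.*

*Proof.* Take $I=\Delta$, so that $S$ is empty and $Z$ is a neighborhood of the origin. By Lemma 14 and translation invariance, Lemma 12 applies to the sets $N_\ell=\Lambda\cap\ell Z$ for all $\ell\ge\ell_0$.

If the initial box is large enough, the bound on chains shows that, with probability at least $9/10$, all centers in $\Gamma(0,5K\ell_0)$ are good at step 1. Then $N_{\ell_0}$ is established at step $t_{\ell_0}$. So with probability at least $8/10$, every $N_\ell$ is held at steps $t_\ell,\dots,t_{\ell+1}$. On this event there is $b''>0$ such that

$$\Lambda\cap\Gamma(0,b''n^{2/3})\ \text{ is held at step }n\text{ for all large }n.\tag{5}$$

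Suppose a site $x$ is not of type $A$ at some time in step $n+1$. Trace word $B$ backward in time. This gives a trajectory through sites not of type $A$ that moves only along down marks.

Call a point *exceptional* if it is an error or a bad center. At each time $n'T$ with $n'\ge2$, Lemma 8(b) gives an exceptional point at step $n'$ or $n'-1$, within distance $2R+1$ of the trajectory. If the part of the trajectory within one step has diameter greater than $2R+2$, then by Lemma 8(c) each of its sites is within distance 1 of an error at that step.

We obtain a path of exceptional points that starts within distance $r_0$ of $(x,n)$ and goes back to step 2 or earlier. In the region (5), exceptional points are defects. For large $n$, a path of defects of diameter at least $\sqrt n$ therefore starts within distance $r_0$ of $(x,n)$.

By Lemma 9 and the Borel–Cantelli lemma, this happens for only finitely many $n$. So almost surely on (5), every site is eventually of type $A$ forever. ∎

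*Proof of Theorem 2.* Starting from one bilingual individual, the spare marks fill any given box with $A$ by time one with positive probability. By Lemma 15 and monotonicity, $A$ takes over with positive probability in $\sigma_t$, and hence in the naming game. The lower bound is Theorem 1. ∎

*Proof of Theorem 3.* Whenever someone knows $A$, the conditional probability that $A$ takes over is at least $p_A>0$, by monotonicity. By Lévy's zero-one law, $A$ takes over almost surely on the event that it never disappears.

If infinitely many individuals know $A$ initially, then at each fixed time infinitely many of them have had no conversation, so $A$ never disappears. Finally, the process converges pointwise to one of the two consensus states from every initial law. Every invariant measure is therefore carried by these two states. ∎

*Proof of Theorem 4.* In the hearer-only game, the jump rates out of $\pm1$ are those of Section 2. For a neighbor in state $-1,0,1$, the rates of $0\to1$ and $0\to-1$ become

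$$\Big(0,\ \frac{\phi}{2(\phi+1)},\ \frac{2\phi}{3\phi+1}\Big)\qquad\text{and}\qquad\Big(\frac2{\phi+3},\ \frac1{2(\phi+1)},\ 0\Big).$$

Put the marks on oriented edges and let each act on the hearer alone. A spare mark raises the hearer by one, up to state 1, when the speaker knows $A$. Section 2 then applies with any $\phi_0>1$, and Section 3 applies with the update of $w'$ omitted. The bounds (2) also hold for the new rates. The rates enter the proof in only one other place, namely Lemma 6.

For $\phi=1$ and $w=m(\nu)$, both upward rates equal $(1+w)/4$ and both downward rates equal $(1-w)/4$. For $\phi_0>1$, there is thus $h\in(0,\log2)$ such that $G(\nu)$ dominates the law $\widetilde G(\nu)$ with weights proportional to

$$1,\quad r,\quad r^2,\qquad\text{where}\quad r=e^h\,\frac{1+w}{1-w}.$$

Its mean $\gamma(w)=(r^2-1)/(r^2+r+1)$ depends on $w$ alone and is an increasing homeomorphism of $[-1,1]$. We have $\gamma(w)>w$ exactly when $(2r+1)/(r+2)>e^{-h}$, which gives a single change of sign. Also $\int\gamma>0$, because $\gamma$ is odd for $h=0$ and increases strictly with $h$.

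So Lemma 6 holds with $1/4$ replaced by 1, and the proof of Lemma 7 is unchanged. It follows that $1\le\phi_c(d)\le\phi_0$ for all large $d$. Since $\phi_0>1$ is arbitrary, the theorem follows. ∎
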